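\documentclass[11pt]{article}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Sharp R\'enyi and Tsallis Ranges \\ in the Shepp--Olkin Problem for Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent letters from an alphabet of size $d$, each with its own law, and let $S$ be the vector of letter counts. For $d=2$, Hillion and Johnson showed that the Shannon entropy of $S$ is a concave function of the $n$ laws, and Wang showed that the R\'enyi and Tsallis entropies are concave exactly at the orders $0<q\le1$. We remove the restriction to two letters. For all $n,d\ge2$, the R\'enyi entropy of $S$ is jointly concave if and only if $0<q\le1$. The case $q=1$ is the Shepp--Olkin theorem for Poisson multinomial distributions. For $0<q<1$ we prove that $\bigl(\sum_\alpha\Pp(S=\alpha)^q\bigr)^{1/(nq)}$ is concave, and that no larger exponent works for all alphabets. It follows that the Tsallis entropy is concave for all alphabets if and only if $q\le1/n$ or $q=1$. The concavity statements extend to dependent inputs with a Lorentzian generating polynomial, and they give joint concavity for sums of thinned ultra-log-concave variables. The proof replaces the transport inequality of Hillion and Johnson by a signature condition that is preserved by fractional powers and by summation.
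\end{abstract}

\section{Introduction}

A sum of independent Bernoulli variables records the histogram of a sample from a two-letter alphabet. The Shepp--Olkin theorem says that the entropy of this histogram is concave in the laws of the individual observations. The same question makes sense for every finite alphabet.

Let $X_1,\ldots,X_n$ be independent with values in $\{1,\ldots,d\}$, and write
\[
p_{ij}=\Pp(X_i=j),\qquad S=\sum_{i=1}^n e_{X_i},\qquad f_\alpha=\Pp(S=\alpha),
\]
where $e_1,\ldots,e_d$ are the unit vectors of $\Z^d$. The law of $S$ is called Poisson multinomial. Its parameter $p=(p_{ij})$ ranges over the polytope $\cP_{n,d}$ of $n\times d$ nonnegative matrices with row sums one. For $q>0$, $q\ne1$, put
\[
\Phi_q=\sum_\alpha f_\alpha^q,\qquad
H_q=\frac{\log\Phi_q}{1-q},\qquad
T_q=\frac{\Phi_q-1}{1-q}.
\]
Thus $H_q$ is the R\'enyi entropy and $T_q$ is the Tsallis entropy. We let $H_1=T_1$ be the Shannon entropy.

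When $d=2$, both families are jointly concave exactly for $0<q\le1$ \cite{HJ17,Wan26}. We show that the R\'enyi entropy has this range for every alphabet. The Tsallis entropy does not: over all alphabets its range splits into the interval $(0,1/n]$ and the isolated point $1$.

\subsection{Prior work}

Shepp and Olkin \cite{SO81} proved Schur concavity of the Shannon entropy for Bernoulli sums and for the multinomial law, and they conjectured joint concavity for Bernoulli sums. Hillion and Johnson proved the conjecture, first for monotone paths \cite{HJ16} and then in general \cite{HJ17}. They also asked for the R\'enyi and Tsallis ranges. Wang \cite{Wan26} found both: $\Phi_q$ is concave on $\cP_{n,2}$ for $0<q<1$, and two coins give a counterexample for each $q>1$. These proofs rest on a scalar transport inequality along the line $\{0,\ldots,n\}$. Wang asked whether his method extends to other ultra-log-concave families. In that setting, Yu and Johnson \cite{YJ09} had proved a concavity inequality for the Shannon entropy under thinning.

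For larger alphabets, Karlin and Rinott \cite{KR81} studied entropy inequalities for multivariate families. Bapat \cite{Bap88} proved a conjecture of theirs on Poisson multinomial probabilities by using permanents and conditionally negative definite matrices. His work is the precedent for applying a one-positive-eigenvalue condition to these probabilities. We know of no earlier proof of joint concavity for general $n$ and $d\ge3$, even for the Shannon entropy.

We use the language of Lorentzian polynomials, due to Br\"and\'en and Huh \cite{BH20}. Two ideas from that theory guide the proof. One is that fractional powers of normalized coefficients preserve the Lorentzian property \cite[Section 3]{BH20}. The other, due to Br\"and\'en, Leake and Pak \cite[Lemma 4.8]{BLP23}, is that identifying two variables preserves denormalized Lorentzian polynomials. We need versions of both for signed derivative data, and we prove these directly. Lorentzian polynomials also yield entropy contraction between the marginals of a fixed exchangeable law \cite{LS26}, which is a different question from concavity in the parameters.

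\subsection{Our results}

Our main theorem gives the concavity ranges for independent letters.

\begin{theorem}\label{thm:main}
Let $n,d\ge2$ and $q>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0<q\le1$, then $H_q$ is concave on $\cP_{n,d}$ and strictly concave where all $p_{ij}>0$. If $q>1$, then neither $H_q$ nor $T_q$ is concave on $\cP_{n,d}$.
\item If $0<q<1$, then $\Phi_q^{1/(nq)}$ is concave on $\cP_{n,d}$. For each $n$ and $q$, no larger exponent has this property for all $d$.
\item For fixed $n$, the entropy $T_q$ is concave on $\cP_{n,d}$ for all $d$ if and only if $q\le1/n$ or $q=1$.
\item For fixed $d$, the entropy $T_q$ is concave on $\cP_{n,d}$ for all $n$ and all $0<q<1$ if and only if $d=2$.
\end{enumerate}
Thus the ranges of joint concavity over all alphabets are
\[
\boxed{\ \text{R\'enyi: }\ 0<q\le1,\qquad \text{Tsallis: }\ 0<q\le\tfrac1n\ \text{ or }\ q=1.\ }
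\]
\end{theorem}

The case $d=2$ of (i) and the ``if'' part of (iv) are the results of \cite{HJ17,Wan26}. The counterexample for $q>1$ is Wang's. Our proof of the positive parts of (i)--(iii) does not use the two-letter theorems, so it also gives a new proof of the original Shepp--Olkin conjecture.

Independence can be weakened. Suppose that $n$ objects are divided at random among $r$ types, and let $P(u_1,\ldots,u_r)$ be the generating polynomial of the type counts. Give each object of type $i$ the letter $j$ with probability $p_{ij}$, independently. The letter counts then have generating polynomial
\begin{equation}\label{eq:model}
P(px)=\sum_\alpha f_\alpha x^\alpha,\qquad x=(x_1,\ldots,x_d).
\end{equation}
Independent letters correspond to $P=u_1\cdots u_n$. Formula \eqref{eq:model} defines $f_\alpha$ and $\Phi_q$ for every nonnegative $r\times d$ matrix $p$.

\begin{theorem}\label{thm:lor}
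Let $P$ be a Lorentzian polynomial of degree $n\ge2$ in $r$ variables with $P(1,\ldots,1)=1$, and let $d\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0<q<1$, the function $\Phi_q^{1/(nq)}$ is concave on the cone of all nonnegative $r\times d$ matrices.
\item For $0<q\le1$, the entropy $H_q$ is concave on $\cP_{r,d}$.
\item For $0<q\le1$, the entropy $T_q$ is concave on $\cP_{r,2}$.
\end{enumerate}
\end{theorem}

Examples include all normalized homogeneous stable polynomials with nonnegative coefficients, and the generating polynomial of a uniformly random basis of a matroid \cite{BH20}. Part (iii) is the only place where we use Wang's estimate below order one.

A random variable $N$ on $\N=\{0,1,\ldots\}$ is \emph{ultra-log-concave} if $k!\,\Pp(N=k)$ is log-concave with no internal zeros. Its \emph{thinning} $\theta\circ N$ is the sum of $N$ independent Bernoulli variables with parameter $\theta$.

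\begin{corollary}\label{cor:thin}
Let $N_1,\ldots,N_r$ be independent and ultra-log-concave, and let $0<q\le1$. With independent thinnings, the R\'enyi and Tsallis entropies of order $q$ of
\[
\theta_1\circ N_1+\cdots+\theta_r\circ N_r
\]
are jointly concave in $(\theta_1,\ldots,\theta_r)\in[0,1]^r$.
\end{corollary}

Taking $N_i\equiv1$ gives Bernoulli sums. Taking $r=2$ and applying concavity to the points $(1,0)$, $(0,1)$, $(0,0)$ gives
\[
H_q(\theta_1\circ N_1+\theta_2\circ N_2)\ge\theta_1H_q(N_1)+\theta_2H_q(N_2),\qquad \theta_1+\theta_2\le1.
\]
For $q=1$ this is the theorem of Yu and Johnson \cite{YJ09}.

\subsection{Technique overview}

For two letters, let $g_k$ and $h_k$ be the first and second transport coefficients of \cite{HJ17}. The Hillion--Johnson inequality is equivalent to the statement that
\begin{equation}\label{eq:three}
\begin{pmatrix}
f_k&f_{k+1}&g_k\\
f_{k+1}&f_{k+2}&g_{k+1}\\
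g_k&g_{k+1}&h_k
\end{pmatrix}
\end{equation}
has at most one positive eigenvalue. In this form it extends to $d$ letters. The matrix becomes $2d\times2d$, and the signature follows from the Lorentzian property of $P$.

The signature survives entrywise $q$th powers for $0<q<1$. Differentiating this fact produces arrays $a$, $A$, $B$ that satisfy a local signature condition. Their totals are $\Phi_q$, $\Phi_q'$ and an upper bound for $\Phi_q''$.

It then remains to pass from the local condition to the totals. We merge two letters at a time and show, by one summation by parts, that the condition is preserved. When a single letter is left, the condition reads
\[
\Bigl(\sum a\Bigr)\Bigl(\sum B\Bigr)\le\Bigl(\sum A\Bigr)^2.
\]
Hence $\log\Phi_q$ is concave. Homogeneity in $p$ supplies the exponent $1/(nq)$, and the limit $q\uparrow1$ gives the Shannon case.

\section{Preliminaries}

Call a real symmetric matrix, or a symmetric bilinear form, \emph{hyperbolic} if it has at most one positive eigenvalue. This property is preserved by limits and by subtracting a positive semidefinite matrix. It is also preserved by $M\mapsto C^{\mathsf T}MC$ for any real rectangular $C$, so every Gram matrix of a hyperbolic form is hyperbolic. If $\ip\xi\xi>0$, then a form is hyperbolic exactly when it is nonpositive on $\xi^\perp$, that is, when
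\begin{equation}\label{eq:rcs}
\ip\zeta\zeta\,\ip\xi\xi\le\ip\zeta\xi^2\qquad\text{for all }\zeta.
\end{equation}

A homogeneous polynomial of degree $n\ge2$ is \emph{strictly Lorentzian} if all its coefficients are positive and all its partial derivatives of order $n-2$ are quadratic forms of signature $(+,-,\ldots,-)$. Limits of such polynomials, and linear forms with nonnegative coefficients, are \emph{Lorentzian}. We write $\partial_v$ for the derivative in direction $v$.

\begin{proposition}[Br\"and\'en--Huh {\cite[Section 2]{BH20}}]\label{prop:BH}
\mbox{}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $P$ is Lorentzian of degree $n\ge2$ and $v_1,\ldots,v_{n-2}$ are nonnegative vectors, then the Hessian of $\partial_{v_1}\cdots\partial_{v_{n-2}}P$ is hyperbolic.
\item A product of Lorentzian polynomials, in the same or different variables, is Lorentzian.
\item For $w_k\ge0$, the polynomial $\sum_{k=0}^L w_ku^ky^{L-k}$ is Lorentzian if and only if $w_k/\binom Lk$ is log-concave with no internal zeros.
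\end{enumerate}
\end{proposition}

For $P=u_1\cdots u_n$, part (a) is Alexandrov's classical inequality for permanents.

Fix $P$ as in Theorem \ref{thm:lor}, and put $\Delta_m=\{\alpha\in\N^d:\alpha_1+\cdots+\alpha_d=m\}$. Consider an affine path $p+tb$ of matrices with positive entries, so that $f_\alpha>0$ for every $\alpha\in\Delta_n$. No condition is placed on the row sums for now. Matrices with zero entries are treated in Appendix \ref{app:boundary}.

Let $p^j$ and $b^j$ be the $j$th columns of $p$ and $b$, and write $D^\alpha=\prod_j\partial_{p^j}^{\alpha_j}$. For $\alpha\in\Delta_n$, $\beta\in\Delta_{n-1}$ and $\gamma\in\Delta_{n-2}$, we have $f_\alpha=D^\alpha P/\alpha!$, and we define
\[
g^j_\beta=\frac{\partial_{b^j}D^\beta P}{\beta!},\qquad
h^{jl}_\gamma=\frac{\partial_{b^j}\partial_{b^l}D^\gamma P}{\gamma!}.
\]
These are the coefficients of $x^\beta$ in $(\partial_{b^j}P)(px)$ and of $x^\gamma$ in $(\partial_{b^j}\partial_{b^l}P)(px)$. We set them equal to zero when an index has a negative coordinate. The chain rule applied to $P(px+tbx)$ gives
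\begin{equation}\label{eq:derivatives}
f_\alpha'=\sum_j g^j_{\alpha-e_j},\qquad
f_\alpha''=\sum_{j,l}h^{jl}_{\alpha-e_j-e_l}.
\end{equation}

The next lemma is the transport inequality for $d$ letters.

\begin{lemma}\label{lem:local}
Fix $\gamma\in\Delta_{n-2}$. The symmetric form on $\R^{2d}$ with basis $\xi_1,\ldots,\xi_d,\eta_1,\ldots,\eta_d$ given by
\begin{equation}\label{eq:form}
\ip{\xi_j}{\xi_l}=f_{\gamma+e_j+e_l},\qquad
\ip{\eta_j}{\xi_l}=g^j_{\gamma+e_l},\qquad
\ip{\eta_j}{\eta_l}=h^{jl}_\gamma
\end{equation}
is hyperbolic. Moreover $f_{\gamma+e_j+e_l}^2>f_{\gamma+2e_j}f_{\gamma+2e_l}$ for $j\ne l$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:BH}(a), the form $(u,v)\mapsto\partial_u\partial_vD^\gamma P/\gamma!$ on $\R^r$ is hyperbolic. Take the Gram matrix of the vectors $p^j/(\gamma_j+1)$ and $b^j$, $1\le j\le d$. Its entries are those in \eqref{eq:form}, except that the first $d$ diagonal entries are
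\[
\frac{\gamma_j+2}{\gamma_j+1}\,f_{\gamma+2e_j}>f_{\gamma+2e_j}.
\]
So \eqref{eq:form} is obtained from a hyperbolic matrix by subtracting a nonnegative diagonal matrix. The last assertion follows by applying \eqref{eq:rcs} before the subtraction.
\end{proof}

For the Tsallis entropy with two letters we use the following estimate.

\begin{proposition}[Wang {\cite[Section 3.2]{Wan26}}]\label{prop:Wang}
Let $0<s<1$ and $n\ge2$. Let $f_0,\ldots,f_n>0$, let $g_0,\ldots,g_{n-1}$ and $h_0,\ldots,h_{n-2}$ be real, and put $g_{-1}=g_n=0$. Suppose that, for $0\le k\le n-2$, we have $f_{k+1}^2>f_kf_{k+2}$ and
\begin{equation}\label{eq:HJ}
h_k(f_{k+1}^2-f_kf_{k+2})\le2f_{k+1}g_kg_{k+1}-f_{k+2}g_k^2-f_kg_{k+1}^2.
\end{equation}
Then
\[
\sum_{k=0}^nf_k^{-1-s}(g_{k-1}-g_k)^2\ge\frac1s\sum_{k=0}^{n-2}h_k\bigl(f_k^{-s}-2f_{k+1}^{-s}+f_{k+2}^{-s}\bigr).
\]
\end{proposition}

Wang states this for Bernoulli sums. His proof consists of a telescoping identity and his Lemmas 3.1 and 3.2, and it uses only the hypotheses listed here.

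\section{Proof of the sharp ranges}

\subsection{Where concavity fails}\label{sec:fail}

\emph{Orders above one.} Let $q>1$ and $\rho=(1+2^{q/(q-1)})^{-1}$. Following \cite{Wan26}, take two coins with parameters $\rho+t$ and $\rho-t$. The power sum is even in $t$, and
\[
\Phi_q''(0)=-2q\Bigl((1-\rho)^{2q-2}+\rho^{2q-2}-2\bigl(2\rho(1-\rho)\bigr)^{q-1}\Bigr)=-2q\rho^{2q-2}<0.
\]
Hence $H_q''(0)>0$ and $T_q''(0)>0$. This path lies in $\cP_{n,d}$ if the other rows are deterministic and the other letters are unused.

\emph{Exponents above $1/(nq)$.} Let $0<q<1$ and $d=1+nm$. Use one common letter, and reserve $m$ further letters for each index $i$. Let $X_i$ equal the common letter with probability $1-t$ and each of its reserved letters with probability $t/m$. Then $S$ determines $(X_1,\ldots,X_n)$, so
\[
\Phi_q=\bigl((1-t)^q+m^{1-q}t^q\bigr)^n.
\]
Suppose that $\theta>0$ and that $\Phi_q^\theta$ is concave for every $m$. Dividing by $m^{(1-q)n\theta}$ and letting $m\to\infty$ shows that $t^{nq\theta}$ is concave on $[0,1]$. Therefore $\theta\le1/(nq)$. In particular, if $1/n<q<1$, then $T_q$ fails to be concave for all large $d$.

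\emph{A fixed alphabet.} The remaining obstruction comes from a Poisson limit, which is computed in Appendix \ref{app:poisson}.

\begin{proposition}\label{prop:fixed}
There is $q_0>0$ with the following property. If $d\ge3$, $0<q<1$, and $T_q$ is concave on $\cP_{n,d}$ for all $n$, then $q\ge q_0$ and $(1-q)(d-1)\le2$.
\end{proposition}

These examples prove all the negative statements in Theorem \ref{thm:main}.

\subsection{Fractional powers preserve the signature}

Fix $0<q<1$. The following fact is known; see \cite{Bap88} and \cite[Section 3]{BH20}. We include the short proof.

\begin{lemma}\label{lem:power}
If $M$ is hyperbolic and has positive entries, then the matrix $(M_{jl}^q)$ is hyperbolic.
\end{lemma}

\begin{proof}
Let $\mathbf1$ be the all-ones vector and put $\rho=M\mathbf1/\sqrt{\mathbf1^{\mathsf T}M\mathbf1}$. This vector has positive entries, and $\rho\rho^{\mathsf T}-M$ is positive semidefinite by \eqref{eq:rcs}. Hence
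\[
U_{jl}=1-\frac{M_{jl}}{\rho_j\rho_l}
\]
defines a positive semidefinite matrix. Its diagonal entries are less than one, so $|U_{jl}|<1$ for all $j,l$. The binomial series gives
\[
M_{jl}^q=\rho_j^q\rho_l^q-\sum_{k\ge1}c_k\,\rho_j^q\rho_l^q\,U_{jl}^k,
\qquad c_k=(-1)^{k-1}\binom qk>0.
\]
By the Schur product theorem, this is a rank-one matrix minus a positive semidefinite matrix.
\end{proof}

Consider arrays $a$ on $\Delta_n$, $A$ on $\Delta_{n-1}$ and $B$ on $\Delta_{n-2}$. Call the triple $(a,A,B)$ \emph{admissible} if $a>0$ and, for every $\gamma\in\Delta_{n-2}$, the $(d+1)\times(d+1)$ matrix
\begin{equation}\label{eq:admissible}
\begin{pmatrix}
(a_{\gamma+e_j+e_l})_{j,l}&(A_{\gamma+e_j})_j\\
(A_{\gamma+e_l})_l&B_\gamma
\end{pmatrix}
\end{equation}
is hyperbolic. The entries of $A$ and $B$ may have either sign.

\begin{lemma}\label{lem:triple}
The triple
\begin{align*}
a_\alpha&=f_\alpha^q,\qquad\qquad
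A_\beta=q\sum_jf_{\beta+e_j}^{q-1}\,g^j_\beta,\\
B_\gamma&=\sum_{j,l}\Bigl(qf_{\gamma+e_j+e_l}^{q-1}\,h^{jl}_\gamma
+q(q-1)f_{\gamma+e_j+e_l}^{q-2}\,g^j_{\gamma+e_l}\,g^l_{\gamma+e_j}\Bigr)
\end{align*}
is admissible. Moreover
\begin{equation}\label{eq:totals}
\Phi_q=\sum_\alpha a_\alpha,\qquad
\Phi_q'=\sum_\beta A_\beta,\qquad
\Phi_q''=\sum_\gamma B_\gamma-q(1-q)R_q,
\end{equation}
where
\[
R_q=\sum_{j=1}^d\ \sum_{\beta\in\Delta_{n-1}:\ \beta_j=0}f_{\beta+e_j}^{q-2}\,(g^j_\beta)^2\ge0.
\]
\end{lemma}

\begin{proof}
Fix $\gamma$ and use the form \eqref{eq:form}. For small $\varepsilon>0$, the Gram matrix of the $2d$ vectors $\xi_j$ and $\xi_j^\varepsilon=\xi_j+\varepsilon\eta_j$ has positive entries. By Lemmas \ref{lem:local} and \ref{lem:power}, its entrywise $q$th power is hyperbolic. Regard this power as a form on a new space with basis $[\xi_j],[\xi_j^\varepsilon]$, and take the Gram matrix of
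\[
[\xi_1],\ \ldots,\ [\xi_d],\qquad
\frac1\varepsilon\sum_j\bigl([\xi_j^\varepsilon]-[\xi_j]\bigr).
\]
Its upper left block is $(a_{\gamma+e_j+e_l})$. The $l$th entry of its last row is
\[
\frac1\varepsilon\sum_j\Bigl(\bigl(f_{\gamma+e_j+e_l}+\varepsilon g^j_{\gamma+e_l}\bigr)^q-f_{\gamma+e_j+e_l}^q\Bigr),
\]
which tends to $A_{\gamma+e_l}$ as $\varepsilon\downarrow0$. Its corner entry is a mixed second difference quotient, and it tends to
\[
\sum_{j,l}\frac{\partial^2}{\partial\sigma\,\partial\tau}\bigg|_{\sigma=\tau=0}
\Bigl(f_{\gamma+e_j+e_l}+\sigma g^j_{\gamma+e_l}+\tau g^l_{\gamma+e_j}+\sigma\tau h^{jl}_\gamma\Bigr)^q=B_\gamma.
\]
Thus \eqref{eq:admissible} is a limit of hyperbolic matrices.

The first two formulas in \eqref{eq:totals} follow at once from the definitions and \eqref{eq:derivatives}. For the third, \eqref{eq:derivatives} gives
\[
\Phi_q''=\sum_\alpha\sum_{j,l}\Bigl(qf_\alpha^{q-1}h^{jl}_{\alpha-e_j-e_l}
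+q(q-1)f_\alpha^{q-2}g^j_{\alpha-e_j}g^l_{\alpha-e_l}\Bigr).
\]
The terms with $\alpha-e_j-e_l\in\N^d$ add up to $\sum_\gamma B_\gamma$. Any other nonzero term has $j=l$ and $\alpha_j=1$, and these terms add up to $q(q-1)R_q$.
\end{proof}

\subsection{Summing the local inequalities}

The following proposition is a counterpart of \cite[Lemma 4.8]{BLP23} for signed data. It can be read as a discrete second-derivative form of Pr\'ekopa's theorem.

\begin{proposition}\label{prop:sum}
For $d\ge1$ and $n\ge2$, every admissible triple satisfies
\[
\Bigl(\sum_\alpha a_\alpha\Bigr)\Bigl(\sum_\gamma B_\gamma\Bigr)\le\Bigl(\sum_\beta A_\beta\Bigr)^2.
\]
\end{proposition}

We begin with two letters. The argument is modelled on the integration-by-parts proof of the Brascamp--Lieb variance inequality \cite{BL76}.

\begin{lemma}\label{lem:line}
Let $m\ge0$. Let $a_0,\ldots,a_{m+2}>0$, and let $A_0,\ldots,A_{m+1}$ and $B_0,\ldots,B_m$ be real. If
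\[
M_i=\begin{pmatrix}
a_i&a_{i+1}&A_i\\
a_{i+1}&a_{i+2}&A_{i+1}\\
A_i&A_{i+1}&B_i
\end{pmatrix}
\]
is hyperbolic for $0\le i\le m$, then $(\sum a_i)(\sum B_i)\le(\sum A_i)^2$.
\end{lemma}

\begin{proof}
Extend the three sequences by zero to $\Z$. The matrices $M_{m+1}$ and $M_{m+2}$ are also hyperbolic, because their lower right $2\times2$ blocks vanish. Put
\[
\kappa=\frac{\sum A_i}{\sum a_i},\qquad
\widetilde A_i=A_i-\kappa a_i,\qquad
\widetilde B_i=B_i-2\kappa A_i+\kappa^2a_i.
\]
Since $\sum\widetilde B_i=\sum B_i-(\sum A_i)^2/\sum a_i$, we must show that $\sum\widetilde B_i\le0$.

Define $v_i=(\widetilde A_0+\cdots+\widetilde A_i)/a_{i+1}$ for $0\le i\le m+1$, and $v_i=0$ otherwise. Since $\sum\widetilde A_i=0$, we have
\begin{equation}\label{eq:flux}
\widetilde A_i=a_{i+1}v_i-a_iv_{i-1}\qquad\text{for all }i\in\Z.
\end{equation}
For $0\le i\le m+2$, apply \eqref{eq:rcs} to $M_i$ with $\xi=(1,0,0)$ and $\zeta=(v_i-\kappa,-v_i,1)$. Here $\ip\xi\xi=a_i>0$, and \eqref{eq:flux} gives
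\[
\ip\zeta\xi=\widetilde A_i+v_i(a_i-a_{i+1})=a_i(v_i-v_{i-1}).
\]
Expanding $\ip\zeta\zeta$, we obtain
\begin{equation}\label{eq:pointwise}
\widetilde B_i+2v_i(\widetilde A_i-\widetilde A_{i+1})+v_i^2(a_i-2a_{i+1}+a_{i+2})\le a_i(v_i-v_{i-1})^2.
\end{equation}
For all other $i\in\Z$, both sides of \eqref{eq:pointwise} are zero. Summation by parts and \eqref{eq:flux} give
\begin{align*}
&\sum_i\Bigl(2v_i(\widetilde A_i-\widetilde A_{i+1})+v_i^2(a_i-2a_{i+1}+a_{i+2})\Bigr)\\
&\qquad=\sum_i(v_i-v_{i-1})\Bigl(2\widetilde A_i-(a_{i+1}-a_i)(v_i+v_{i-1})\Bigr)\\
&\qquad=\sum_i(a_i+a_{i+1})(v_i-v_{i-1})^2.
\end{align*}
Summing \eqref{eq:pointwise} therefore yields
\[
\sum_i\widetilde B_i\le-\sum_ia_{i+1}(v_i-v_{i-1})^2\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
We use induction on $d$. For $d=1$, each array has one entry and the claim is \eqref{eq:rcs}.

Let $d\ge2$. Define $\bar a,\bar A,\bar B$ by summing $a,A,B$ over the fibres of the map
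\[
(\alpha_1,\alpha_2,\alpha_3,\ldots,\alpha_d)\longmapsto(\alpha_1+\alpha_2,\alpha_3,\ldots,\alpha_d).
\]
The three totals do not change, so it suffices to show that the merged triple is admissible.

Fix a merged index $(m,\nu)$ of degree $n-2$, with $\nu\in\N^{d-2}$. Its fibre consists of the points $(m-i,i,\nu)$ with $0\le i\le m$. Regard the matrix \eqref{eq:admissible} at $(m-i,i,\nu)$ as a form $\ip\cdot\cdot_i$ in a basis $\xi_1,\ldots,\xi_d,\eta$. Regard the merged matrix at $(m,\nu)$ as a form $\ip\cdot\cdot$ in a basis $\bar\xi,\xi_3,\ldots,\xi_d,\eta$. Given $z=z_0\eta+\sum_{l\ge3}z_l\xi_l$, set
\begin{alignat*}{2}
a_i&=a_{(m+2-i,i,\nu)},&\qquad&0\le i\le m+2,\\
A_i&=z_0A_{(m+1-i,i,\nu)}+\sum_{l\ge3}z_l\,a_{(m+1-i,i,\nu)+e_l},&&0\le i\le m+1,\\
B_i&=\ip zz_i,&&0\le i\le m.
\end{alignat*}
The Gram matrix of $\xi_1,\xi_2,z$ for $\ip\cdot\cdot_i$ is the matrix $M_i$ of Lemma \ref{lem:line}, so $M_i$ is hyperbolic. By the definition of the merged arrays,
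\[
\ip{\bar\xi}{\bar\xi}=\sum_ia_i,\qquad
\ip z{\bar\xi}=\sum_iA_i,\qquad
\ip zz=\sum_iB_i.
\]
Lemma \ref{lem:line} now gives $\ip zz\ip{\bar\xi}{\bar\xi}\le\ip z{\bar\xi}^2$. The difference of the two sides is unchanged when a multiple of $\bar\xi$ is added to $z$. Hence \eqref{eq:rcs} holds for every vector, and the merged matrix is hyperbolic.
\end{proof}

\subsection{Concavity up to order one}

Let $0<q<1$. Lemma \ref{lem:triple} and Proposition \ref{prop:sum} give
\begin{equation}\label{eq:key}
(\log\Phi_q)''=\frac{\Phi_q\Phi_q''-(\Phi_q')^2}{\Phi_q^2}\le-q(1-q)\frac{R_q}{\Phi_q}\le0.
\end{equation}
The direction $b$ was arbitrary, so $\Phi_q$ is log-concave on the cone of positive matrices.

The function $F=\Phi_q^{1/(nq)}$ is therefore log-concave, and it is homogeneous of degree one. For positive matrices $p$ and $\tilde p$, the matrix $(p+\tilde p)/(F(p)+F(\tilde p))$ is a convex combination of $p/F(p)$ and $\tilde p/F(\tilde p)$. At these two points $F=1$. Hence $F(p+\tilde p)\ge F(p)+F(\tilde p)$, and $F$ is concave. This proves Theorem \ref{thm:lor}(i).

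Now let the path lie in $\cP_{r,d}$. Dividing \eqref{eq:key} by $1-q$ gives
\begin{equation}\label{eq:hessian}
H_q''\le-\frac{qR_q}{\Phi_q}\le0.
\end{equation}
The function $\log\Phi_q$ is smooth in $(q,t)$ and vanishes at $q=1$. So $H_q$ is smooth in $(q,t)$ across $q=1$, and \eqref{eq:hessian} also holds at $q=1$, with $\Phi_1=1$. This proves Theorem \ref{thm:lor}(ii).

Take $P=u_1\cdots u_n$. We obtain the concavity assertions in Theorem \ref{thm:main}(i) and (ii). If $q\le1/n$, then $\Phi_q=F^{nq}$ is an increasing concave function of $F$, so $T_q$ is concave. Together with $T_1=H_1$, this gives the positive part of Theorem \ref{thm:main}(iii).

To prove strictness, let $0<q\le1$ and suppose that $H_q$ is affine along a segment $p(t)=p+tb$ of positive matrices in $\cP_{n,d}$. By \eqref{eq:hessian}, $R_q=0$ along the segment. Fix $l$ and take $\beta=(n-1)e_l$. For every $j\ne l$ we have $\beta_j=0$, and hence
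\[
0=g^j_\beta=\Bigl(\prod_ip_{il}(t)\Bigr)\sum_i\frac{b_{ij}}{p_{il}(t)}.
\]
The rows of $b$ sum to zero, so summing over $j\ne l$ gives $\sum_ib_{il}/p_{il}(t)=0$. Differentiating in $t$ gives $\sum_ib_{il}^2/p_{il}(t)^2=0$. As $l$ was arbitrary, $b=0$. Thus $H_q$ is strictly concave on the positive matrices in $\cP_{n,d}$.

\subsection{Two letters and thinning}\label{sec:two}

Let $d=2$ and let the path lie in $\cP_{r,2}$, so that $b^1=-b^2$. Write
\[
f_k=f_{(n-k,k)},\qquad g_k=g^2_{(n-1-k,k)},\qquad h_k=h^{22}_{(n-2-k,k)}.
\]
Then \eqref{eq:derivatives} becomes $f_k'=g_{k-1}-g_k$ and $f_k''=h_k-2h_{k-1}+h_{k-2}$. By Lemma \ref{lem:local}, we have $f_{k+1}^2>f_kf_{k+2}$, and the Gram matrix \eqref{eq:three} of $\xi_1,\xi_2,\eta_2$ is hyperbolic. Its upper left $2\times2$ block is invertible and already has a positive eigenvalue. The Schur complement of that block is therefore nonpositive, which is exactly \eqref{eq:HJ}.

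With $s=1-q\in(0,1)$, differentiation gives
\[
-\frac{\Phi_q''}{qs}=\sum_{k=0}^nf_k^{-1-s}(g_{k-1}-g_k)^2-\frac1s\sum_{k=0}^{n-2}h_k\bigl(f_k^{-s}-2f_{k+1}^{-s}+f_{k+2}^{-s}\bigr).
\]
The right side is nonnegative by Proposition \ref{prop:Wang}. This proves Theorem \ref{thm:lor}(iii) for $q<1$, and the case $q=1$ is part (ii). Together with Proposition \ref{prop:fixed}, it also completes the proof of Theorem \ref{thm:main}.

For Corollary \ref{cor:thin}, suppose first that for some $L\ge2$ each $N_i$ is supported on $\{0,\ldots,L\}$ and $\Pp(N_i=k)/\binom Lk$ is log-concave with no internal zeros. By Proposition \ref{prop:BH}(b) and (c),
\[
P(u_0,u_1,\ldots,u_r)=\prod_{i=1}^r\sum_{k=0}^L\Pp(N_i=k)\,u_i^ku_0^{L-k}
\]
is Lorentzian. Let row $0$ of $p$ be $(1,0)$, and let row $i$ be $(1-\theta_i,\theta_i)$. The count of the second letter is then $\sum_i\theta_i\circ N_i$, and it determines the count of the first. Theorem \ref{thm:lor}(ii) and (iii) give the corollary in this case. The general case follows by the approximation in Appendix \ref{app:boundary}.

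\section{Discussion}

With two letters the R\'enyi and Tsallis entropies have the same range, but larger alphabets separate them. The R\'enyi entropy adds over independent observations with disjoint supports, whereas the power sum multiplies. This is the source of the obstruction at $q=1/n$, and Theorem \ref{thm:main}(ii) shows that it is the only obstruction below order one when $d$ is unrestricted.

One problem remains open. We do not determine the Tsallis range for a fixed $d\ge3$ and unrestricted $n$. Proposition \ref{prop:fixed} gives necessary conditions, but we have not shown that this range contains any order below one. It would contain every $q\in[1-1/(d-1),1]$ if $\exp(H_q/(d-1))$ were concave on $\cP_{n,d}$. We have not proved such an inequality, even for $d=2$ and $q=1$.

\appendix

\section{The Poisson limit}\label{app:poisson}

We prove Proposition \ref{prop:fixed}. Write $\pi_\lambda(k)=e^{-\lambda}\lambda^k/k!$ and $\Psi_q(\lambda)=\sum_k\pi_\lambda(k)^q$. Suppose that $0<q<1$ and that $\Phi_q$ is concave on $\cP_{n,d}$ for all $n$.

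Let every row of $p$ equal $(\lambda/n,\ldots,\lambda/n,1-(d-1)\lambda/n)$. The probability that the first $d-1$ counts are $k_1,\ldots,k_{d-1}$ tends to $\prod_j\pi_\lambda(k_j)$ as $n\to\infty$, and it is at most $\prod_j\lambda^{k_j}/k_j!$. By dominated convergence, $\Phi_q\to\Psi_q(\lambda)^{d-1}$. Hence $\Psi_q^{d-1}$ is concave on $[0,\infty)$, and so it grows at most linearly. On the other hand, Stirling's formula gives
\[
\Psi_q(\lambda)\ge\Bigl(\max_k\pi_\lambda(k)\Bigr)^{q-1}\ge c\,\lambda^{(1-q)/2}
\]
for some $c>0$ and all large $\lambda$. Therefore $(1-q)(d-1)\le2$.

Since $\cP_{n,3}$ is a face of $\cP_{n,d}$, the function $\Psi_q^2$ is also concave. It remains to show that this cannot happen along a sequence $q\to0$. For fixed $y>0$,
\[
q\,\Psi_q(y/q)=\int_0^\infty\pi_{y/q}\bigl(\lfloor x/q\rfloor\bigr)^q\,dx.
\]
By Stirling's formula, the integrand tends to $\exp(-y+x+x\log(y/x))$ as $q\to0$. Since $\pi_\lambda(k)\le e^{(e-1)\lambda-k}$, it is bounded by $e^{(e-1)y+1-x}$. Hence
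\[
q\,\Psi_q(y/q)\longrightarrow\psi(y)=y\int_0^\infty e^{-y(u\log u-u+1)}\,du.
\]
If $\Psi_q^2$ were concave along a sequence $q\to0$, then $\psi^2$ would be nonnegative and concave on $(0,\infty)$. Thus $\psi(y)^2/y$ would be nonincreasing.

Near $u=1$, the substitution $w^2/2=u\log u-u+1$ gives $u=1+w+w^2/6-w^3/72+O(w^4)$. Laplace's method then yields
\[
\frac{\psi(y)^2}{y}=2\pi\Bigl(1-\frac1{12y}+O(y^{-2})\Bigr),\qquad y\to\infty.
\]
This function lies below its limit for large $y$, so it is not nonincreasing. The contradiction proves the existence of $q_0$.

\section{Boundary parameters and unbounded support}\label{app:boundary}

Each $f_\alpha$ is a polynomial in $p$. So $\Phi_q^{1/(nq)}$ is continuous on the cone of nonnegative matrices, and $H_q$ and $T_q$ are continuous on $\cP_{r,d}$. Positive matrices are dense in both sets. The concavity inequalities proved for positive matrices therefore hold throughout.

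Finally, let $N_1,\ldots,N_r$ be arbitrary independent ultra-log-concave variables. For large $L$, define independent variables $N_i^L$ by
\[
\Pp(N_i^L=k)=\frac{w_L(k)\,\Pp(N_i=k)}{Z_{i,L}},\qquad
w_L(k)=\frac{k!}{L^k}\binom Lk,
\]
where $Z_{i,L}$ is the normalizing constant. Then $\Pp(N_i^L=k)/\binom Lk$ is log-concave on $\{0,\ldots,L\}$ with no internal zeros. So Section \ref{sec:two} applies to the $N_i^L$.

We have $0\le w_L(k)\le1$ and $w_L(k)\to1$, so $Z_{i,L}\to1$. Fix $(\theta_1,\ldots,\theta_r)$, and let $f^L$ and $f$ be the mass functions of $\sum_i\theta_i\circ N_i^L$ and $\sum_i\theta_i\circ N_i$. Then $f_k^L\to f_k$ for each $k$, and $f^L\le2f$ for large $L$. Also $f_k\le\Pp(N_1+\cdots+N_r\ge k)$, which decays exponentially because log-concave mass functions have exponential tails. Dominated convergence gives $\sum_k(f_k^L)^q\to\sum_kf_k^q$ for $0<q<1$. The bound $-x\log x\le2\sqrt x$ on $[0,1]$ gives convergence of the Shannon entropies in the same way. A pointwise limit of concave functions is concave, and Corollary \ref{cor:thin} follows.

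\end{document}
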